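\documentclass[reqno]{amsart}

\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[A short proof of the 3D reconstruction formula]{Linearised Calder\'on problem: A short proof of the 3D reconstruction formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In [Garde \& Hirvensalo, SIAM J.\ Appl.\ Math., 2025] it was shown that the Zernike coefficients of any $L^3$ perturbation in a three-dimensional ball can be recovered from linearised boundary data by an explicit forward substitution. We give a short, elementary proof of this theorem, including the values of all the constants. The formula is read off from one identity between polynomials, obtained by taking the Laplacian of a product of two solid harmonics. The only other tools are the three-term recurrence for Legendre functions and a partial fraction decomposition. Surface gradients, Wigner $3j$ symbols, and termwise integration of infinite series are not needed.
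\end{abstract}
\maketitle

{\narrower\noindent
Keywords: Calder\'on problem, linearisation, Zernike basis, solid harmonics.\\[1mm]
2020 Mathematics Subject Classification: 35R30, 33C55.\par}

\section{Introduction} \label{sec:intro}

Denote by $B\subset\R^3$ the open unit ball, by $\nu$ its outer unit normal, and by $L^2_\diamond(\partial B)$ the square-integrable functions on $\partial B$ with zero mean. Suppose that the conductivity $\gamma\in L^\infty(B;\R)$ has a positive lower bound. A current density $f\in L^2_\diamond(\partial B)$ then generates a unique potential $u\in H^1(B)$ with mean-free trace, such that
\begin{equation*}
  -\nabla\cdot(\gamma\nabla u)=0 \text{ in } B, \qquad \nu\cdot(\gamma\nabla u)=f \text{ on } \partial B.
\end{equation*}
The boundary measurements are collected in the Neumann-to-Dirichlet map $\Lambda(\gamma)\colon f\mapsto u|_{\partial B}$. Its Fr\'echet derivative $F$ at $\gamma\equiv1$ acts on a complex-valued perturbation $\eta\in L^\infty(B)$ by
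\begin{equation} \label{eq:F}
  \inner{(F\eta)f,g}_{L^2(\partial B)} = -\int_B \eta\,\nabla u_f\cdot\overline{\nabla u_g}\,\di x, \quad f,g\in L^2_\diamond(\partial B).
\end{equation}
Here $u_f$ is harmonic with $\nu\cdot\nabla u_f=f$, the dot product is bilinear, and inner products are linear in the first entry. The linearised Calder\'on problem \cite{Calderon} asks for $\eta$, given $F\eta$. When $f$ is a spherical harmonic, \eqref{eq:F} defines $(F\eta)f$ for every $\eta\in L^2(B)$, consistently with the extension of $F$ to $L^3(B)$ used in \cite{GH}; see Appendix~\ref{sec:extension}.

Write $(r,\theta,\varphi)$ for spherical coordinates and put $\Z_\ell=\{-\ell,\dots,\ell\}$. Perturbations will be expanded in the 3D Zernike functions
\begin{equation} \label{eq:basis}
  \psi_\ell^{k,m} = R_\ell^k(r)Y_\ell^m(\theta,\varphi), \quad k,\ell\in\N_0,\enskip m\in\Z_\ell,
\end{equation}
which form an orthonormal basis for $L^2(B)$. The definitions, and a proof of this fact, are in Section~\ref{sec:basis}. For $x\in\R$ we set $(x)_q=x(x+1)\cdots(x+q-1)$, with $(x)_0=1$.

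Our purpose is to give a simple proof of the following result of Garde and Hirvensalo \cite[Theorem~1.1]{GH}. They stated it for $L^3(B)$, and Hirvensalo \cite{Hirvensalo} observed that it holds in $L^2(B)$.

\begin{theorem} \label{thm:main}
Let $\eta\in L^3(B)$, or more generally $\eta\in L^2(B)$, have the expansion
\begin{equation*}
  \eta=\sum_{k\in\N_0}\sum_{\ell\in\N_0}\sum_{m\in\Z_\ell}c_\ell^{k,m}\psi_\ell^{k,m}
\end{equation*}
in $L^2(B)$. For $k,\ell\in\N_0$, $m\in\Z_\ell$, and $q,s\in\N_0$ with $q+s\leq k$, put
\begin{equation} \label{eq:Q}
  Q_{\ell,s}^{k,m,q} = (-1)^{m+1}\frac{\sqrt{2\ell+4q+4s+3}\,(k-s+1)(k-q-s+1)_q}{(k+1)(\ell+k+1)(\ell+k+s+\tfrac52)_q}\,G_{k+1,\ell+k+1,\ell+2s}^{0,-m,m},
\end{equation}
where the last factor is the Gaunt coefficient
\begin{equation*}
  G_{k+1,\ell+k+1,\ell+2s}^{0,-m,m}=\int_{\partial B}Y_{k+1}^0Y_{\ell+k+1}^{-m}Y_{\ell+2s}^m\,\di S.
\end{equation*}
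Then $Q_{\ell,0}^{k,m,k}\neq0$ and
\begin{equation} \label{eq:recon}
  c_\ell^{k,m} = (Q_{\ell,0}^{k,m,k})^{-1}\Bigl(\inner{(F\eta)Y_{k+1}^0,Y_{\ell+k+1}^m}_{L^2(\partial B)}-\sum_{q=0}^{k-1}\sum_{s=0}^{k-q}Q_{\ell,s}^{k,m,q}c_{\ell+2s}^{q,m}\Bigr).
\end{equation}
\end{theorem}

Only coefficients with radial index $q<k$ occur on the right of \eqref{eq:recon}. Thus the currents $Y_1^0,\dots,Y_{K+1}^0$ determine all coefficients with $k\leq K$, one value of $k$ after another.

We deduce the theorem from an identity in which $\eta$ does not appear: for $f=Y_{k+1}^0$ and $g=Y_{\ell+k+1}^m$,
\begin{equation} \label{eq:key}
  -\nabla u_f\cdot\nabla u_g=\sum_{q=0}^{k}\sum_{s=0}^{k-q}Q_{\ell,s}^{k,m,q}\,\psi_{\ell+2s}^{q,m}.
\end{equation}
Two observations make \eqref{eq:key} easy. First, $2\nabla u_f\cdot\nabla u_g=\Delta(u_fu_g)$, so it suffices to expand the product $fg$, and the gradients never have to be computed. Second, $f$ is a polynomial in $\cos\theta$, and multiplication by $\cos\theta$ moves the degree of a spherical harmonic one step up or down. This shows which terms occur in $fg$. It also shows that $Q_{\ell,0}^{k,m,k}\neq 0$, because there is exactly one way to get from degree $\ell+k+1$ to degree $\ell$ in at most $k+1$ steps.

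Theorem~\ref{thm:main} has a two-dimensional predecessor in \cite{GHy24}. It is carried over to general domains in \cite{Hirvensalo}, where the constants and their non-vanishing are taken from \cite{GH}. The proof in \cite{GH}, which is the only derivation known to us, integrates the series for $\eta$ term by term and splits the gradients into radial and tangential parts. It then uses an integral identity for surface gradients of spherical harmonics, the expression of Gaunt coefficients by Wigner $3j$ symbols, the selection rules for these symbols, and two closed-form evaluations that exclude zeros. The surface gradient identity has shorter proofs, see e.g.\ \cite[Section~6.7.2]{EEG}, but inserting one leaves the other steps in place. None of these steps is used below. Moreover, the properties of the radial polynomials, which \cite{GH} quotes from \cite{Mathar}, are proved here, and completeness of the basis is obtained without the approximation result \cite[Lemma~6.1]{GHy24}.

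The individual tools are classical, and our contribution is to show that they suffice. Multiplying orthogonal polynomials by iterating their recurrence is a standard device. Kova\v{c} and Smoli\'c \cite[Lemma~5]{KS} apply the Laplacian to an expanded product just as we do, for an interior and an exterior harmonic function in a problem from magnetism. The partial fraction argument is the usual construction of M\"untz--Legendre polynomials \cite{BEZ}, which Kindermann \cite{Kindermann} used for the linearised problem in a disk. See also \cite[Lemma~3.1]{GHy26} for a derivation of the 2D radial moments from Rodrigues' formula.

\subsection{Article structure}

Section~\ref{sec:example} illustrates the argument in a case that can be checked by hand. Section~\ref{sec:basis} sets up the basis and proves one lemma for each of the two factors in \eqref{eq:basis}. These are combined in Section~\ref{sec:proof} to prove Theorem~\ref{thm:main}. Appendix~\ref{sec:extension} records the meaning of the data for unbounded $\eta$.

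\section{A simple example} \label{sec:example}

Take $k=1$ and $\ell=m=0$, so that $f=g=Y_2^0$. With $P_n=P_n(\cos\theta)$ denoting the Legendre polynomials, the potential is $u_f=\sqrt{5/(16\pi)}\,w$, where $w=r^2P_2=x_3^2-\frac12(x_1^2+x_2^2)$. We have
\begin{equation*}
  w^2=\tfrac15r^4+\tfrac27r^4P_2+\tfrac{18}{35}r^4P_4.
\end{equation*}
Now apply $\frac12\Delta$. The last term is harmonic and disappears, leaving $\nabla w\cdot\nabla w=2r^2+2r^2P_2$. The relevant radial polynomials are $R_0^0=\sqrt3$, $R_2^0=\sqrt7r^2$, and $R_0^1=\frac{\sqrt7}{2}(5r^2-3)$, and in terms of these
\begin{equation*}
  -\nabla u_f\cdot\nabla u_f=-\frac{1}{4\sqrt\pi}\Bigl(\sqrt3\,\psi_0^{0,0}+\sqrt{\tfrac57}\,\psi_2^{0,0}+\tfrac{2}{\sqrt7}\,\psi_0^{1,0}\Bigr).
\end{equation*}
This is \eqref{eq:key}. Pairing it with $\eta$ expresses $c_0^{1,0}$ by $\inner{(F\eta)Y_2^0,Y_2^0}_{L^2(\partial B)}$, $c_0^{0,0}$, and $c_2^{0,0}$.

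\section{The 3D Zernike orthonormal basis} \label{sec:basis}

\subsection{On spherical harmonics}

Let $P_\ell^m$ be the associated Legendre functions, including the Condon--Shortley phase. The spherical and solid harmonics are
\begin{equation*}
  Y_\ell^m=\sqrt{\frac{2\ell+1}{4\pi}\frac{(\ell-m)!}{(\ell+m)!}}\,P_\ell^m(\cos\theta)\e^{\I m\varphi} \quad\text{and}\quad h_\ell^m=r^\ell Y_\ell^m, \qquad \ell\in\N_0,\enskip m\in\Z_\ell.
\end{equation*}
We use only the following textbook facts about them; see \cite[Chapter~5]{ABR} and \cite[\S14.30]{NIST}.
\begin{enumerate}[(i)]
  \item The $Y_\ell^m$ are orthonormal in $L^2(\partial B)$, and $\overline{Y_\ell^m}=(-1)^mY_\ell^{-m}$.
  \item Each $h_\ell^m$ is a harmonic polynomial, homogeneous of degree $\ell$. The products $r^{2p}h_\ell^m$, with $p,\ell\in\N_0$ and $m\in\Z_\ell$, span all polynomials on $\R^3$ \cite[Theorem~5.7]{ABR}.
  \item $Y_\ell^0$ is a real polynomial in $\cos\theta$ of exact degree $\ell$, with the same parity as $\ell$.
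  \item The recurrence $(2n+1)tP_n^m(t)=(n-m+1)P_{n+1}^m(t)+(n+m)P_{n-1}^m(t)$ holds \cite[Eq.~14.10.3]{NIST}. After normalisation it reads, for $n>\abs{m}$,
  \begin{equation} \label{eq:recurrence}
    \cos\theta\;Y_n^m=a_{n+1}Y_{n+1}^m+a_nY_{n-1}^m, \qquad a_n=\sqrt{\frac{n^2-m^2}{4n^2-1}}>0.
  \end{equation}
\end{enumerate}

\begin{lemma} \label{lemma:angular}
Let $k,\ell\in\N_0$ and $m\in\Z_\ell$. Then
\begin{equation} \label{eq:product}
  Y_{k+1}^0Y_{\ell+k+1}^m=\sum_{s=0}^{k+1}\beta_sY_{\ell+2s}^m,
\end{equation}
where the coefficients $\beta_s=(-1)^mG_{k+1,\ell+k+1,\ell+2s}^{0,-m,m}$ are real and $\beta_0\neq0$.
\end{lemma}

\begin{proof}
By (iii), $Y_{k+1}^0=\sum_{0\leq 2j\leq k+1}\lambda_j(\cos\theta)^{k+1-2j}$ with real $\lambda_j$ and $\lambda_0\neq0$. Applying \eqref{eq:recurrence} a total of $k+1-2j$ times turns $(\cos\theta)^{k+1-2j}\,Y_{\ell+k+1}^m$ into a real linear combination of the $Y_{\ell+2s}^m$ with $j\leq s\leq k+1-j$. The recurrence is used only for $n\geq\ell+1>\abs{m}$. This gives \eqref{eq:product} with real coefficients.

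Degree $\ell$ is reached only if $j=0$ and all $k+1$ steps go down, so
\begin{equation*}
  \beta_0=\lambda_0\,a_{\ell+k+1}a_{\ell+k}\cdots a_{\ell+1}\neq0.
\end{equation*}
To identify $\beta_s$, conjugate \eqref{eq:product}, multiply by $Y_{\ell+2s}^m$, and integrate over $\partial B$ using (i).
\end{proof}

\subsection{On the radial polynomials}

For $n,q\in\N_0$, the 3D radial Zernike polynomial is
\begin{equation} \label{eq:radial}
  R_n^q(r)=\sqrt{2n+4q+3}\sum_{j=0}^qb_jr^{n+2j}, \qquad b_j=(-1)^{q-j}\frac{(n+j+\frac32)_q}{j!\,(q-j)!}.
\end{equation}
Since $b_j=(-1)^{q-j}\binom{q}{j}\binom{n+q+j+1/2}{q}$, this is the definition in \cite{GH} with the terms in reverse order. The next lemma is known \cite{Mathar}.

\begin{lemma} \label{lemma:radial}
For each $n\in\N_0$, the polynomials $R_n^0,R_n^1,\dots$ are orthonormal in $L^2((0,1),r^2\di r)$, and
\begin{equation} \label{eq:monomial}
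  (2n+2p+3)\,r^{n+2p}=\sum_{q=0}^p\frac{\sqrt{2n+4q+3}\,(p-q+1)_q}{(n+p+\frac52)_q}\,R_n^q(r), \quad p\in\N_0.
\end{equation}
\end{lemma}

\begin{proof}
As rational functions of $p$,
\begin{equation} \label{eq:partial}
  \frac{(p-q+1)_q}{(n+p+\frac32)_{q+1}}=\sum_{j=0}^q\frac{b_j}{n+p+j+\frac32}.
\end{equation}
Indeed, the left side vanishes at infinity and has only simple poles. At the pole $p=-(n+j+\frac32)$ its numerator is $(-1)^q(n+j+\frac32)_q$, and the non-zero factors of its denominator have product $(-1)^jj!\,(q-j)!$, so the residue is $b_j$. Integrating the powers in \eqref{eq:radial} and using \eqref{eq:partial} gives
\begin{equation} \label{eq:moment}
  \int_0^1r^{n+2p}R_n^q(r)\,r^2\,\di r=\frac{\sqrt{2n+4q+3}\,(p-q+1)_q}{2\,(n+p+\frac32)_{q+1}}, \quad p\in\N_0.
\end{equation}
This is zero for $p<q$, which proves orthogonality. For the same reason, only the leading term of $R_n^q$ contributes when $R_n^q$ is paired with itself, and the case $p=q$ yields
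\begin{equation*}
  \int_0^1R_n^q(r)^2\,r^2\,\di r=\frac{(2n+4q+3)\,b_q\,q!}{2\,(n+q+\frac32)_{q+1}}=\frac{2n+4q+3}{2(n+2q+\frac32)}=1.
\end{equation*}
Hence $R_n^0,\dots,R_n^p$ is an orthonormal basis for the span of $r^n,r^{n+2},\dots,r^{n+2p}$, and \eqref{eq:moment} gives the coordinates of $r^{n+2p}$. As $2(n+p+\frac32)_{q+1}=(2n+2p+3)(n+p+\frac52)_q$, this is \eqref{eq:monomial}.
\end{proof}

The basis property now follows in the standard way.

\begin{proposition} \label{prop:basis}
The functions in \eqref{eq:basis} form an orthonormal basis for $L^2(B)$.
\end{proposition}

\begin{proof}
They are orthonormal by (i) and Lemma~\ref{lemma:radial}. By \eqref{eq:monomial} their span contains every $r^{2p}h_\ell^m$, and hence every polynomial by (ii). Polynomials are dense in $L^2(B)$ by the Weierstrass theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

Let $f=Y_{k+1}^0$ and $g=Y_{\ell+k+1}^m$. By (ii), their potentials are $u_f=h_{k+1}^0/(k+1)$ and $u_g=h_{\ell+k+1}^m/(\ell+k+1)$. Multiplying \eqref{eq:product} by $r^{\ell+2k+2}$ gives
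\begin{equation} \label{eq:solid}
  (k+1)(\ell+k+1)\,u_fu_g=\sum_{s=0}^{k+1}\beta_s\,r^{2(k-s)+2}\,h_{\ell+2s}^m.
\end{equation}
We apply $\frac12\Delta$ to both sides. On the left, $\frac12\Delta(u_fu_g)=\nabla u_f\cdot\nabla u_g$ because both factors are harmonic. On the right, the term $s=k+1$ is harmonic and drops out. For the other terms, the product rule and Euler's identity $x\cdot\nabla h_n^m=nh_n^m$, followed by \eqref{eq:monomial}, show that for $p\in\N_0$
\begin{align*}
  \tfrac12\Delta(r^{2p+2}h_n^m)&=(p+1)(2n+2p+3)\,r^{n+2p}\,Y_n^m\\
  &=(p+1)\sum_{q=0}^p\frac{\sqrt{2n+4q+3}\,(p-q+1)_q}{(n+p+\frac52)_q}\,\psi_n^{q,m}.
\end{align*}
With $n=\ell+2s$ and $p=k-s$, equation \eqref{eq:solid} therefore becomes
\begin{equation*}
  \nabla u_f\cdot\nabla u_g=\sum_{s=0}^k\sum_{q=0}^{k-s}\beta_s\,\frac{\sqrt{2\ell+4q+4s+3}\,(k-s+1)(k-q-s+1)_q}{(k+1)(\ell+k+1)(\ell+k+s+\frac52)_q}\,\psi_{\ell+2s}^{q,m}.
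\end{equation*}
By Lemma~\ref{lemma:angular} and \eqref{eq:Q}, the coefficient of $\psi_{\ell+2s}^{q,m}$ is the real number $-Q_{\ell,s}^{k,m,q}$. This proves \eqref{eq:key}.

Since $u_f$ is real and $c_n^{q,m}=\inner{\eta,\psi_n^{q,m}}_{L^2(B)}$, it follows from \eqref{eq:F} and \eqref{eq:key} that
\begin{equation*}
  \inner{(F\eta)f,g}_{L^2(\partial B)}=\inner{\eta,-\nabla u_f\cdot\nabla u_g}_{L^2(B)}=\sum_{q=0}^k\sum_{s=0}^{k-q}Q_{\ell,s}^{k,m,q}\,c_{\ell+2s}^{q,m}.
\end{equation*}
The only term with $q=k$ is $Q_{\ell,0}^{k,m,k}c_\ell^{k,m}$, and
\begin{equation*}
  Q_{\ell,0}^{k,m,k}=-\beta_0\,\frac{\sqrt{2\ell+4k+3}\;k!}{(\ell+k+1)(\ell+k+\frac52)_k}\neq0
\end{equation*}
by Lemma~\ref{lemma:angular}. Solving for $c_\ell^{k,m}$ gives \eqref{eq:recon}. \hfill\qed

\appendix

\section{The data for unbounded perturbations} \label{sec:extension}

Let $f=Y_n^m$ with $n\geq1$. Then $u_f$ is a polynomial, so $\nabla u_f$ is bounded on $B$. The Cauchy--Schwarz inequality and the energy estimate $\norm{\nabla u_g}_{L^2(B)}\leq C\norm{g}_{L^2(\partial B)}$ give
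\begin{equation*}
  \Bigl|\int_B\eta\,\nabla u_f\cdot\overline{\nabla u_g}\,\di x\Bigr|\leq C\norm{\nabla u_f}_{L^\infty(B)}\norm{\eta}_{L^2(B)}\norm{g}_{L^2(\partial B)}, \quad g\in L^2_\diamond(\partial B).
\end{equation*}
Thus \eqref{eq:F} defines a bounded map $\eta\mapsto(F\eta)f$ from $L^2(B)$ to $L^2_\diamond(\partial B)$. In \cite{GH}, the data for $\eta\in L^3(B)$ are defined by extending $F$ continuously from $L^\infty(B)$. Both definitions of $(F\eta)f$ are continuous on $L^3(B)$ and they agree on the dense subspace $L^\infty(B)$, so they coincide.

\end{document}
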